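\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Sharp Thresholds for Stochastic Differential Equations Driven by Fractional Brownian Motion and Nondegenerate Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multidimensional, time dependent equations driven by a nondegenerate Brownian noise and an independent fractional Brownian motion with Hurst parameter $H>1/2$. If the coefficient of the fractional noise has regularity $\gamma$ in space, then there is a unique weak solution for $\gamma>\frac32-2H$, and it is strong for $\gamma>2-2H$. Both exponents are optimal: below the second there may be no strong solution, and below the first there may be no solution at all. For $H>3/4$ the coefficient may be bounded and measurable in space, and the law of the solution is then equivalent to that of an It\^o diffusion, with an explicit density. For $H\le3/4$ the two laws are singular and the solution is not a semimartingale. This extends Cheridito's theorem on mixed fractional Brownian motion to nonlinear equations.
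\end{abstract}

\section{Introduction}

A fractional Brownian motion (fBm) with Hurst parameter $H$ is a centered Gaussian process $B$ with $B_0=0$ and $\E|B_t-B_s|^2=|t-s|^{2H}$. Throughout this paper $H\in(\frac12,1)$. The increments of $B$ then have long memory, and its paths are regular enough for the integration theory of Young \cite{Yo}. However, $B$ is not a semimartingale, and prices driven by $B$ alone admit arbitrage. Cheridito \cite{Ch} discovered that an independent Brownian motion $W$ can repair this defect. The law of $W+B$ is equivalent to the Wiener measure if $H>\frac34$, while $W+B$ is not a semimartingale if $H\le\frac34$.

That theorem is one of the main reasons for studying the $d$-dimensional mixed equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(s,X_s)\dd s+\int_0^t\sigma(s,X_s)\dd W_s+\int_0^tf(s,X_s)\dd B_s .
\end{equation}
Guerra and Nualart \cite{GN} proved that it has a unique strong solution when $b$ and $\sigma$ are Lipschitz and $f$ has a sufficiently H\"older continuous derivative. Their argument makes no use of the smoothing effect of $W$. Two questions therefore arise when $\sigma$ is nondegenerate. How much regularity of $f$ does the equation really need? Does Cheridito's theorem hold for its solutions?

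We answer both questions, apart from the two critical values of the regularity. For $f$ of H\"older--Besov regularity $\gamma$ in space the answers are as follows.
\begin{itemize}
\item[i)] If $\gamma>2-2H$, there is a unique strong solution.
\item[ii)] If $\frac32-2H<\gamma<2-2H$, there is a unique weak solution, which in general is not strong.
\item[iii)] If $\gamma<\frac32-2H$, in general there is no solution.
\item[iv)] If $H>\frac34$ and $f$ is bounded, the law of $X$ is equivalent to the law of the diffusion with $f=0$. If $H\le\frac34$ this fails even for smooth $f$, as soon as $f(0,x_0)\ne0$.
\end{itemize}
Thus the value $H=\frac34$ has a second meaning: it separates the Hurst parameters for which a measurable coefficient $f$ is always admissible from those for which it is not.

The one-dimensional equation was treated by Kubilius \cite{Ku}. The theorem of \cite{GN} was extended to dependent noises by Mishura and Shevchenko \cite{MS}, and to rough drivers by Friz, Hocquet and L\^e \cite{FHL}. These results assume that $f$ is differentiable. The closest earlier work is that of Bugini, Coghi, L\^e and Ling \cite{BCLL}. For nondegenerate $\sigma$ they prove weak well-posedness, in a class defined by Krylov-type estimates, when $f$ has one derivative in $L^p$ with $p>d$. They allow more singular $b$ and $\sigma$ than we do. Here $f$ needs less than half a derivative for weak solutions and may even be a distribution. For equations without a Brownian term, Matsuda and Mayorcas \cite{MM} obtained pathwise uniqueness for elliptic $f$ with $\gamma>\frac1{2H}$. In the formal limit $H\to1$ our exponents become $-\frac12$ and $0$, the values familiar for an irregular drift \cite{FIR,Ve,HR}. The extensions of Cheridito's theorem known to us, such as \cite{BN,CCK}, concern Gaussian noise, which corresponds to state independent $\sigma$ and $f$.

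Our approach has three parts. First, we construct the integral in \eqref{sde} below Young's range by L\^e's stochastic sewing lemma \cite{Le}. It is a limit of smooth approximations, as in \cite{BC}, and is described by local expansions, in the spirit of \cite{DD,FHL}. The expansions give a Schauder estimate by the usual freezing argument, and then uniqueness in law. Second, pathwise uniqueness comes from a change of variables of Zvonkin's type \cite{Zv}, built as a paraproduct (compare \cite{GIP}). The matching counterexample borrows the idea of alternating shear flows from Hess-Childs and Rowan \cite{HR}. Third, equation \eqref{sde} is nonlinear in $X$ but linear in $B$. Hence, after discretization, $B$ is Gaussian given $X$, as in conditionally Gaussian filtering \cite{LS}. This yields an entropy bound that uses no regularity of $f$, and a nonlinear version of Shepp's formula \cite{Sh}.

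Section 2 contains the hypotheses and the main theorems. Section 3 constructs the integral. Uniqueness and existence are proved in Sections 4 and 5. Section 6 gives the two counterexamples, and Section 7 treats the equivalence of laws.

\section{Preliminaries}

We work on the time interval $[0,1]$ and write $Z_{s,t}=Z_t-Z_s$. Solutions are defined on a filtered probability space $(\Omega,\mathcal F,\{\mathcal G_t\},P)$ satisfying the usual conditions. It carries an $m$-dimensional fBm $B$, which is $\mathcal G_0$-measurable, and a $d$-dimensional $\mathcal G_t$-Brownian motion $W$. In particular $W$ and $B$ are independent. As in \cite{GN}, $\E^W$ denotes the conditional expectation given $B$. We also put $\E_s=\E[\,\cdot\,|\mathcal G_s]$.

If $Y$ and $Z$ have H\"older seminorms $[Y]_\mu$ and $[Z]_\alpha$ with $\mu+\alpha>1$, Young's inequality states that
\begin{equation}\label{young}
\Big|\int_s^tY\dd Z-Y_sZ_{s,t}\Big|\le C[Y]_\mu[Z]_\alpha(t-s)^{\mu+\alpha}.
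\end{equation}
The same bound holds for left Riemann sums. A path of H\"older order greater than $\frac12$ has zero quadratic variation. It\^o's formula therefore applies to its sum with an It\^o process, with a Young integral as the only new term.

Let $\Gamma_a$ be the centered Gaussian density with covariance matrix $a$, and let $\Gamma_r=\Gamma_{rI}$ for $r>0$. For $0<\gamma\le1$ let $|g|_\gamma$ be the sum of the supremum norm and the $\gamma$-H\"older seminorm of $g$ on $\R^d$. Put $|g|_0=\|g\|_{L^\infty}$, and for $\gamma<0$ and a tempered distribution $g$ put
\[
|g|_\gamma=\sup_{0<r\le1}r^{-\gamma/2}\|\Gamma_r*g\|_\infty .
\]
We denote by $\cC^\gamma$ the space of $\R^{d\times m}$-valued $f$ such that
\[
\|f\|_\gamma=\sup_t|f(t)|_\gamma+\sup_{s<t}\frac{|f(t)-f(s)|_{\gamma\wedge0}}{(t-s)^{1/2}}<\infty .
\]
These spaces decrease with $\gamma$, and $\cC^0$ contains all bounded Borel functions of $x$. We write $f_n\rightharpoonup f$ if $\sup_n\|f_n\|_\gamma<\infty$ and $f_n(t)\to f(t)$ as tempered distributions for every $t$. An example is the spatial regularization $f^{(n)}=\Gamma_{1/n}*f$. Our hypotheses are the following.
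\begin{itemize}
\item[(H1)] The functions $b$ and $\sigma$, with values in $\R^d$ and $\R^{d\times d}$, are bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$, uniformly in the other variable. Moreover $a:=\sigma\sigma^*\ge\lambda I$ for some $\lambda>0$.
\item[(H2)] $f\in\cC^\gamma$.
\end{itemize}

\begin{definition}
Let $\gamma>2-2H$. A \emph{Young solution} is an adapted process with H\"older paths of every order less than $\frac12$ that satisfies \eqref{sde}, the last integral being a Young integral. Young solutions on a subinterval are defined in the same way.
\end{definition}

This is the interpretation of \eqref{sde} used in \cite{GN}. For smaller $\gamma$ the Young integral is not available, and we proceed by approximation. Put $F=f$ if $H\le\frac34$ and $F=0$ if $H>\frac34$.

\begin{definition}\label{weak}
Let $\gamma>\frac32-2H$. A continuous adapted process $X$ is a \emph{weak solution} if the process $R_t=X_t-x_0-\int_0^tb(s,X_s)\dd s-\int_0^t\sigma(s,X_s)\dd W_s$ has the following properties.
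\begin{enumerate}
\item[(S1)] Almost surely, for all $p\ge2$,
\[
\sup_{s<t}\,(t-s)^{-3p/4}\,\E^W|R_{s,t}-F(s,X_s)B_{s,t}|^p<\infty .
\]
\item[(S2)] For every $t$, the Young integrals $\int_0^tf^{(n)}(s,X_s)\dd B_s$ converge to $R_t$ in probability.
\end{enumerate}
It is a \emph{strong solution} if it is adapted to the completed filtration generated by $\{W_s,B_s,\ s\le t\}$.
\end{definition}

By Kolmogorov's criterion, (S1) implies that $X$ has H\"older paths of every order less than $\frac12$, so (S2) is meaningful.

\begin{theorem}\label{main}
Assume (H1) and (H2).
\begin{enumerate}
\item[(i)] If $\gamma>\frac32-2H$, then \eqref{sde} has a weak solution, and the law of $(X,W,B)$ is unique. If $f_n\rightharpoonup f$, the corresponding laws converge weakly.
\item[(ii)] If $\gamma>2-2H$, this solution is strong and is a Young solution. Any two Young solutions on the same filtered space coincide.
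\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $d=2$, $m=1$, $b=0$, $\sigma=I$ and $x_0=0$.
\begin{enumerate}
\item[(i)] For each $\gamma<\frac32-2H$ there is $f\in\cC^\gamma$, smooth on $(0,1]\times\R^2$, with the following property. No continuous process on $[0,1]$ is a Young solution on all the intervals $[\delta,1]$, $\delta>0$.
\item[(ii)] For each $\gamma\in(\frac32-2H,2-2H)$ there is $f\in\cC^\gamma$, smooth on $(0,1]\times\R^2$, for which the unique weak solution is not a function of $(W,B)$. In particular there is no strong solution.
\end{enumerate}
\end{theorem}

For the last theorem, let $\mathbf P$ be the law of $X$ on $C([0,1];\R^d)$, and let $\mathbf Q$ be the law of the It\^o diffusion obtained for $f=0$. On the path space put
\[
\beta_t=\int_0^t\sigma^{-1}(s,X_s)\big(\mathrm dX_s-b(s,X_s)\dd s\big),\qquad u_t=(\sigma^{-1}f)(t,X_t).
\]
Under $\mathbf Q$, $\beta$ is a Brownian motion. Let $\cK$ be the operator on $L^2([0,1];\R^m)$ with kernel $k(t,s)=H(2H-1)|t-s|^{2H-2}$. It is Hilbert--Schmidt exactly when $H>\frac34$. In that case, regard $u$ as a multiplication operator and define, by It\^o integration under $\mathbf Q$,
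\begin{gather*}
S=u\cK u^*,\qquad y(t)=\int_0^1k(t,s)u_s^*\dd\beta_s,\\
J=\int_0^1\Big(\int_0^tk(t,s)u_s^*\dd\beta_s\Big)\cdot u_t^*\dd\beta_t .
\end{gather*}
The Carleman--Fredholm determinant is $\det_2(I+S)=\prod_j(1+s_j)e^{-s_j}$, where $s_j\ge0$ are the eigenvalues of $S$. It is continuous for the Hilbert--Schmidt norm \cite{Si}.

\begin{theorem}\label{equiv}
Assume (H1).
\begin{enumerate}
\item[(i)] If $H>\frac34$ and $f\in\cC^0$, then $\mathbf P$ and $\mathbf Q$ are equivalent, and
\begin{equation}\label{density}
\frac{\mathrm d\mathbf P}{\mathrm d\mathbf Q}=D:={\det}_2(I+S)^{-1/2}\exp\Big(J-\tfrac12\big\langle uy,(I+S)^{-1}uy\big\rangle_{L^2}\Big).
\end{equation}
In particular $X$ is a semimartingale in its own filtration.
\item[(ii)] If $H\le\frac34$, $f\in\cC^\gamma$ with $\gamma>2-2H$, and $f(0,x_0)\ne0$, then $\mathbf P$ and $\mathbf Q$ are singular, and $X$ is not a semimartingale in its own filtration.
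\end{enumerate}
\end{theorem}

\begin{remark}
The examples of Theorem \ref{sharp} extend to all $d\ge2$ and $m\ge1$ by adding idle coordinates. We make no claim about the critical values $\gamma=\frac32-2H$ and $\gamma=2-2H$, or about optimality for $d=1$.
\end{remark}

\section{Integral estimates}

In Sections 3--5 we assume $\gamma>\frac32-2H$ and condition on $B$, that is, we replace $B$ by a deterministic $\alpha$-H\"older path $Z$. Except where pathwise uniqueness is concerned, we may lower $\gamma$ so that $\gamma\le0$ if $H>\frac34$, and $0<\gamma\le\frac12$ if $H\le\frac34$. Choose $\alpha\in(\frac12,H)$ such that
\[
\nu:=\alpha+\tfrac\gamma2\in(\tfrac34,1),\qquad\text{and put}\quad\eps=\nu-\tfrac34 .
\]
For $g\in\cC^\gamma$ let $g^\circ=g$ if $\gamma>0$ and $g^\circ=0$ otherwise. Then $F=f^\circ$, and $F$ is continuous. We abbreviate $h=t-s$, $\sigma_s=\sigma(s,X_s)$, and similarly for the other coefficients. The constants $C$ depend on the exponents, the dimensions, the constants in (H1), and upper bounds for $\|f\|_\gamma$ and $[Z]_\alpha$.

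Let $a$ range over a compact convex set of positive definite matrices containing the values of $\sigma\sigma^*$, and let $\Phi$ range over a ball of $\R^{d\times m}$ containing the values of $F$. For $g=g(x)$ define the improper Young integral
\[
\cA_{s,t}[g](y,a,\Phi)=\int_s^t(\Gamma_{(r-s)a}*g)(y+\Phi Z_{s,r})\dd Z_r .
\]

\begin{lemma}\label{germ}
Let $\gamma\wedge0\le\kappa\le1$, $\mu=\alpha+\frac\kappa2$ and $|g|_\kappa\le1$. Then $\cA=\cA_{s,t}[g]$ is well defined, and
\begin{gather*}
|\cA-\mathbf 1_{\{\kappa>0\}}g(y)Z_{s,t}|\le Ch^\mu,\qquad|\partial_y\cA|\le Ch^{\mu-1/2},\\
|\partial_a\cA|\le Ch^\mu,\qquad|\partial_\Phi\cA|\le Ch^{\mu+\alpha-1/2}.
\end{gather*}
Suppose that $g_n\to g$ as tempered distributions, $Z^n\to Z$ uniformly, and $|g_n|_\kappa$, $[Z^n]_\alpha$ are bounded. Then the corresponding functions $\cA$ converge locally uniformly in $(y,a,\Phi)$.
\end{lemma}

\begin{proof}
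Put $G_j(r)=\nabla^j(\Gamma_{(r-s)a}*g)(y+\Phi Z_{s,r})$, subtracting $g(y)$ from $G_0$ if $\kappa>0$. The standard bounds for Gaussian convolutions, the heat equation and the inequality $\alpha>\frac12$ give, for $r,r'\in[s+\delta,s+2\delta]$,
\[
|G_j(r)|\le C\delta^{(\kappa-j)/2},\qquad|G_j(r')-G_j(r)|\le C\delta^{(\kappa-j)/2}\big(|r'-r|/\delta\big)^\alpha .
\]
The four quantities to be estimated are the integrals against $Z$ of $G_0$, $G_1$, $\frac12(r-s)G_2$ and $G_1Z_{s,r}$. By \eqref{young}, the interval $[s+\delta,s+2\delta]$ contributes at most a constant times $\delta^\mu$, $\delta^{\mu-1/2}$, $\delta^\mu$ and $\delta^{\mu+\alpha-1/2}$, respectively. All these exponents are positive, so we can sum over $\delta=2^{-k}h$, $k\ge1$. The last assertion holds on each dyadic interval by the continuity of the Young integral, and the tails of the series are uniformly small.
\end{proof}

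For $g\in\cC^\gamma$ set
\[
A^g_{s,t}(x)=\cA_{s,t}[g(s)]\big(x,a(s,x),F(s,x)\big).
\]
A continuous adapted process $X$ will be called \emph{admissible} if the remainder
\[
\rho_{s,t}=X_{s,t}-\sigma_sW_{s,t}-F_sZ_{s,t}
\]
satisfies $M_p(1)<\infty$ for all $p\ge2$, where $M_p(\delta)=\sup_{0<h\le\delta}h^{-3/4}\|\rho_{s,t}\|_{L^p}$.

We use the stochastic sewing lemma \cite[Theorem 2.1]{Le} in the following form. Let $A_{s,t}\in L^p$ be $\mathcal G_t$-measurable, with $p\ge2$, and put $\delta A=A_{s,t}-A_{s,\tau}-A_{\tau,t}$ for $s\le\tau\le t$. Suppose that $\|\delta A\|_{L^p}\le Nh^\nu$ and $\|\E_s\delta A\|_{L^p}\le Nh^{1+\eps}$. Then the Riemann sums of $A$ over partitions $\pi$ of $[0,t]$ converge in $L^p$ to an adapted process $I_t$, with error at most $CN|\pi|^\eps$. Moreover $\|I_{s,t}-A_{s,t}\|_{L^p}\le CNh^\nu$ and $\|\E_s(I_{s,t}-A_{s,t})\|_{L^p}\le CNh^{1+\eps}$.

\begin{proposition}\label{integral}
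Let $X$ be admissible and $g\in\cC^\gamma$. Then $I^g_t=\lim_n\int_0^tg^{(n)}(r,X_r)\dd Z_r$ exists in every $L^p$. For $h\le\delta$ and $N=C\|g\|_\gamma(1+M_p(\delta))$,
\begin{equation}\label{I1}
\|I^g_{s,t}-g^\circ_sZ_{s,t}\|_{L^p}\le Nh^\nu,\qquad\|\E_sI^g_{s,t}-A^g_{s,t}(X_s)\|_{L^p}\le Nh^{1+\eps}.
\end{equation}
For every partition $\pi$ of $[0,t]$, and with $\delta=1$ in the definition of $N$,
\begin{equation}\label{I2}
\Big\|I^g_t-\sum_{[r,r']\in\pi}A^g_{r,r'}(X_r)\Big\|_{L^p}\le N|\pi|^\eps .
\end{equation}
\end{proposition}

\begin{proof}
Take $A_{s,t}=A^g_{s,t}(X_s)$, $\|g\|_\gamma=1$ and $M=M_p(\delta)$. For $h\le\delta$ we have $\|X_{s,t}\|_{L^p}\le C(1+M)h^{1/2}$. By Lemma \ref{germ}, $\delta A=(g^\circ_s-g^\circ_\tau)Z_{\tau,t}+O(h^\nu)$, so that $\|\delta A\|_{L^p}\le C(1+M)h^\nu$.

Given $\mathcal G_s$, the variable $X_\tau-\rho_{s,\tau}$ is Gaussian with mean $X_s+F_sZ_{s,\tau}$ and covariance $(\tau-s)a_s$. The semigroup property of $\Gamma$ therefore gives
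\[
\E_s\delta A=\E_s\Big\{\cA_{\tau,t}[g(s)](X_\tau-\rho_{s,\tau},a_s,F_s)-\cA_{\tau,t}[g(\tau)](X_\tau,a_\tau,F_\tau)\Big\}.
\]
We change the four arguments one at a time and apply Lemma \ref{germ}, with $\kappa=\gamma$ for the last three and $\kappa=\gamma\wedge0$ for $g(\tau)-g(s)$. This bounds $\|\E_s\delta A\|_{L^p}$ by
\[
C(1+M)\big(h^{\nu-\frac12}h^{\frac34}+h^\nu h^{\frac12}+\mathbf 1_{\{\gamma>0\}}h^{\nu+\alpha-\frac12}h^{\frac\gamma2}+h^{\frac12}h^{\alpha+\frac{\gamma\wedge0}2}\big).
\]
Since $\nu>\frac34$ and $\gamma\le\frac12$, each exponent is at least $\nu+\frac14=1+\eps$. The sewing lemma, applied on $[0,1]$ and on intervals of length $\delta$, produces a process $I^g$ satisfying \eqref{I1} and \eqref{I2}.

If $g\in\cC^1$, Lemma \ref{germ} with $\kappa=1$ gives $A_{s,t}=g(s,X_s)Z_{s,t}+O(h^{\alpha+1/2})$, so $I^g$ is the Young integral. In general $A^{g^{(n)}}_{r,r'}\to A^g_{r,r'}$ pointwise and boundedly, and \eqref{I2} holds uniformly in $n$. Hence $I^{g^{(n)}}_t\to I^g_t$.
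\end{proof}

A \emph{$Z$-solution} is an admissible process satisfying \eqref{sde} with $I^f_t$ in place of the last integral. Conditionally on $B=Z$, a weak solution is a $Z$-solution for almost every $Z$. Indeed, (S1) gives admissibility, and (S2) identifies $R$ with $I^f$. If $f\in\cC^1$ and $Z$ is Lipschitz, the solution of the It\^o equation with drift $b+f\dot Z$ is a $Z$-solution.

\begin{proposition}\label{apriori}
Every $Z$-solution, started at any time and any point, satisfies
\begin{equation}\label{exp}
\|\rho_{s,t}\|_{L^p}\le Ch^\nu,\qquad\|\E_sX_{s,t}-b_sh-A^f_{s,t}(X_s)\|_{L^p}\le Ch^{1+\eps}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\rho_{s,t}=\int_s^tb_r\dd r+\int_s^t(\sigma_r-\sigma_s)\dd W_r+I^f_{s,t}-F_sZ_{s,t}$. By Burkholder's inequality and \eqref{I1}, $\|\rho_{s,t}\|_{L^p}\le C(1+M_p(\delta))h^\nu$ for $h\le\delta$. Thus $M_p(\delta)\le C\delta^\eps(1+M_p(\delta))$. As $M_p(\delta)$ is finite, it is at most $1$ when $C\delta^\eps\le\frac12$. Adding increments gives $M_p(1)\le C$, and both assertions now follow from \eqref{I1}.
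\end{proof}

\section{Uniqueness}

Let $Z^n$ be smooth paths converging uniformly to $Z$, with $[Z^n]_\alpha\le[Z]_\alpha$. Let $X^{n,s,x}$ solve the It\^o equation with drift $b+f^{(n)}\dot Z^n$, starting from $x$ at time $s$. Fix $t_*\in(0,1]$ and $\phi\in C_b^3$, and put $v^n(s,x)=\E\phi(X^{n,s,x}_{t_*})$. We write $\|\psi\|_{C^{3/2}}=\|\psi\|_\infty+|\nabla\psi|_{1/2}$.

\begin{lemma}\label{schauder}
$\sup_n\sup_{s\le t_*}\|v^n(s)\|_{C^{3/2}}<\infty$.
\end{lemma}

\begin{proof}
We drop the index $n$. By classical parabolic theory \cite{Kr}, $N=\sup_s\|v(s)\|_{C^{3/2}}$ is finite. Recall that $\|\psi\|_{C^{3/2}}$ is equivalent to $\|\psi\|_\infty+\sup_{x,e}|e|^{-3/2}|\Delta_e^2\psi(x)|$, where $\Delta^2_e\psi(x)=\psi(x+e)+\psi(x-e)-2\psi(x)$.

Let $K\ge1$, $r=|e|\le1/K$ and $t=\min\{s+K^2r^2,t_*\}$. By \eqref{exp}, for $z\in\{x,x\pm e\}$,
\[
\E\big|X^{s,z}_t-z-\sigma(s,x)W_{s,t}-F(s,x)Z_{s,t}\big|\le C(Kr)^{2\nu}\le C(Kr)^{3/2}.
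\]
Since $v(s,z)=\E v(t,X^{s,z}_t)$, it follows that
\[
|\Delta_e^2v(s,x)|\le|\Delta_e^2\Psi(x)|+C(Kr)^{3/2}\|\nabla v\|_\infty,
\]
where $\Psi(z)=\E v(t,z+\sigma(s,x)W_{s,t}+F(s,x)Z_{s,t})$. If $t=t_*$, then $|\Delta^2_e\Psi|\le Cr^{3/2}\|\phi\|_{C^{3/2}}$. Otherwise ellipticity gives $\|\nabla^2\Psi\|_\infty\le CN(Kr)^{-1/2}$, so that $|\Delta_e^2\Psi|\le CK^{-1/2}Nr^{3/2}$. For $r>1/K$ we use $\|v\|_\infty\le\|\phi\|_\infty$. Altogether,
\[
N\le CK^{-1/2}N+C_K\big(\|\nabla v\|_\infty+\|\phi\|_{C^{3/2}}\big).
\]
It remains to fix a large $K$ and use the interpolation inequality $\|\nabla v\|_\infty\le CN^{2/3}\|\phi\|_\infty^{1/3}$.
\end{proof}

\begin{theorem}[Uniqueness in law]\label{law}
The law of $(X,W)$ is the same for all $Z$-solutions.
\end{theorem}

\begin{proof}
Let $X$ be a $Z$-solution and $\|\psi\|_{C^{3/2}}\le C$. With $\rho=\rho_{s,t}$,
\[
|\psi(X_t)-\psi(X_t-\rho)-\nabla\psi(X_s)\cdot\rho|\le C|\rho|\,(|X_{s,t}|+|\rho|)^{1/2}.
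\]
The right side has expectation at most $Ch^{\nu+1/4}$. Hence, by \eqref{exp},
\begin{equation}\label{onestep}
\|\E_s\psi(X_t)-T_{s,t}\psi(X_s)\|_{L^1}\le Ch^{1+\eps},
\end{equation}
where
\begin{align*}
T_{s,t}\psi(x)={}&\E\psi\big(x+\sigma(s,x)W_{s,t}+F(s,x)Z_{s,t}\big)\\
&+\nabla\psi(x)\cdot\big(b(s,x)h+A^f_{s,t}(x)-F(s,x)Z_{s,t}\big).
\end{align*}
By Lemma \ref{schauder} we may take $\psi=v^n(t)$. Applied to $X^{n,s,x}$, estimate \eqref{onestep} gives $|v^n(s,x)-T^n_{s,t}\psi(x)|\le Ch^{1+\eps}$, where $T^n$ is built from $f^{(n)}$ and $Z^n$. By Lemma \ref{germ}, $(T^n_{s,t}-T_{s,t})v^n(t)\to0$ pointwise and boundedly. Therefore
\[
\limsup_n\|\E_sv^n(t,X_t)-v^n(s,X_s)\|_{L^1}\le Ch^{1+\eps}.
\]
Summing over a partition of $[s,t_*]$ and letting its mesh tend to zero, we obtain $\E_s\phi(X_{t_*})=\lim_nv^n(s,X_s)$ in $L^1$. The functions $v^n$ do not depend on the solution. By induction, the finite dimensional distributions of $X$ are uniquely determined.

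Finally, $I^f$ is a limit in probability of fixed functionals of $X$. It determines the martingale $M=\int\sigma\dd W$, and then $W=\int\sigma^{-1}\dd M$ through Riemann sums.
\end{proof}

\begin{theorem}[Pathwise uniqueness]\label{path}
If $f\in\cC^\gamma$ with $\gamma>2-2H$, then two Young solutions on the same filtered space coincide.
\end{theorem}

\begin{proof}
We may assume $\gamma<1$. Choose $\alpha<H$ with $\theta=\gamma+2\alpha-2>0$, and condition on $B=Z$. Extend $f$ and $Z$ to all real times by constants. Let $\mathcal P$ be the space of bounded functions that are $\gamma$-H\"older for the distance $|t-s|^{1/2}+|x-y|$. Then $f\in\mathcal P$.

\emph{Step 1.} Let $Z^k$ be a mollification of $Z$ at scale $4^{-k}$, and let $Z_k=Z^{k+1}-Z^k$. Let $S_k$ be a mollification at scale $4^{-k}$ in time and $2^{-k}$ in space. For $\|g\|_{\mathcal P}\le1$ and $2j+l\ge1$,
\begin{gather*}
|Z_k|+4^{-k}|\dot Z_k|\le C4^{-k\alpha},\\
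|S_kg-g|\le C2^{-k\gamma},\qquad|\partial_t^j\nabla^lS_kg|\le C2^{k(2j+l-\gamma)}.
\end{gather*}
Hence $w_k=(S_kg)Z_k$ satisfies
\begin{equation}\label{wk}
2^k|\nabla w_k|+|\nabla^2w_k|+2^{-k}|\partial_t\nabla w_k|+|\partial_tw_k-g\dot Z_k|\le C2^{-k\theta}.
\end{equation}
Put $w=\sum_{k\ge k_0}w_k$, which is linear in $g$. By \eqref{wk}, $\nabla w$ is bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$, with constants at most $C2^{-k_0\theta}\|g\|_{\mathcal P}$. For large $k_0$ the map $g\mapsto(I-\nabla w)f$ is thus a contraction of $\mathcal P$. We take its fixed point. For large $k_0$ we then have
\[
g=(I-\nabla w)f,\qquad|\nabla w|\le\tfrac12 .
\]
In particular the maps $\Psi_t(x)=x-w(t,x)$ are uniformly bi-Lipschitz.

\emph{Step 2.} Let $X$ be a Young solution, and let $w^n=\sum_{k_0\le k<n}w_k$. By \eqref{wk}, $\partial_tw^n=g\dot Z^n+r^n$, where $r^n$ converges uniformly to a bounded function $r$. It\^o's formula gives
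\begin{align*}
\mathrm d\big(X_t-w^n(t,X_t)\big)={}&(I-\nabla w^n)(b\dd t+\sigma\dd W)-\big(r^n+\tfrac12a:\nabla^2w^n\big)\dd t\\
&+(I-\nabla w^n)f\dd Z-g\dd Z^n,
\end{align*}
with all coefficients evaluated at $(t,X_t)$. Since $\frac\gamma2+\alpha>1$, both integrals in the second line converge to $\int g(t,X_t)\dd Z_t$ by \eqref{young}, and they cancel in the limit. Thus $Y_t=\Psi_t(X_t)$ solves an It\^o equation whose drift and diffusion matrix are
\[
\big((I-\nabla w)b-r-\tfrac12a:\nabla^2w\big)\circ\Psi_t^{-1}\quad\text{and}\quad\big((I-\nabla w)\sigma\big)\circ\Psi_t^{-1}.
\]
The drift is bounded and measurable. The diffusion matrix is bounded, continuous, Lipschitz in space and uniformly nondegenerate. By Veretennikov's theorem \cite{Ve}, such an equation has pathwise uniqueness.
\end{proof}

\section{Existence of solutions}

\begin{proposition}\label{stab}
A $Z$-solution exists. Suppose that $f_n\rightharpoonup f$, $Z^n\to Z$ uniformly and $\sup_n[Z^n]_\alpha<\infty$. Then the laws of the corresponding pairs $(X^n,W)$ converge weakly to the law of $(X,W)$.
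\end{proposition}

\begin{proof}
Consider any such sequence for which the solutions $X^n$ exist. By \eqref{exp}, $\|X^n_{s,t}\|_{L^p}\le Ch^{1/2}$, so the laws of $(X^n,W)$ are tight. Let $(X,W)$ be a limit point. Then $W$ is a Brownian motion in the filtration generated by $(X,W)$. Since $b$ and $\sigma$ are bounded and continuous, the Lebesgue and It\^o integrals converge jointly in law. Hence so do the remaining terms $R^n$, to the process $R$ of Definition \ref{weak}.

The functions $f_n^\circ$ converge locally uniformly to $F$. By Fatou's lemma the first bound in \eqref{exp} passes to the limit, so $X$ is admissible. By the last part of Lemma \ref{germ}, estimate \eqref{I2} also passes to the limit:
\[
\Big\|R_t-\sum_{[r,r']\in\pi}A^f_{r,r'}(X_r)\Big\|_{L^2}\le C|\pi|^\eps .
\]
Therefore $R=I^f$, and $X$ is a $Z$-solution. The smooth approximations of Section 4 now give existence for all $f$ and $Z$. The argument then applies to every sequence, and Theorem \ref{law} identifies the limit.
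\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P_Z$ be the law of $(X,W)$ for the $Z$-solution. By Proposition \ref{stab}, $Z\mapsto P_Z$ is continuous on the sets $\{[Z]_\alpha\le N\}$, and hence measurable. Sample $B$, then sample $(X,W)$ from $P_B$, and let $\mathcal G_t$ be the usual augmentation of the filtration generated by the whole of $B$ and by $X_s,W_s$, $s\le t$. Propositions \ref{integral} and \ref{apriori} show that this is a weak solution. Conversely, every weak solution has conditional law $P_B$, by Theorem \ref{law}. Stability follows from Proposition \ref{stab} and dominated convergence. This proves (i).

If $f\in\cC^\gamma$ with $\gamma>2-2H$, then by \eqref{young} the limit in (S2) is the Young integral. We conclude by the argument of Yamada and Watanabe \cite{YW}. Two copies of $X$ that are conditionally independent given $(W,B)$ are Young solutions for a common filtration, so they coincide by Theorem \ref{path}. Thus $X$ is a function of $(W,B)$. By uniqueness, the restriction of $P_Z$ to $[0,t]$ depends only on $Z|_{[0,t]}$. The same argument on each interval $[0,t]$ therefore shows that $X$ is strong.
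\end{proof}

\section{Optimality of the exponents}

Fix $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac54,\frac74]$. For $n\ge1$ and a parameter $q>1$ put
\[
\chi_n(t)=\chi(2^nt),\qquad\ell_n=\exp(-q^n).
\]
The functions $\chi_n$ have disjoint supports, and $2^n\ell_n^\delta\to0$ for every $\delta>0$. Also $|\cos(\cdot/\ell)|_\kappa\le C\ell^{-\kappa}$ for $\kappa\le1$ and $\ell\le1$. It follows that both series below define elements of $\cC^\gamma$ whenever $\gamma<\gamma'$.

In the first example the oscillations of $f$ resonate and create a drift that is not integrable at $t=0$.

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
Take $q=2$, $\max\{\gamma,1-2H\}<\gamma'<\frac32-2H$, and
\[
f(t,x)=\sum_n\chi_n(t)\,\ell_n^{\gamma'}\big(\sin(x_1/\ell_n),\ \cos(x_1/\ell_n)\big)^* .
\]
Suppose that a solution $X$ exists. Enlarging the space, we may assume that $B$ is defined on $[0,\infty)$ and is still $\mathcal G_0$-measurable.

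\emph{Step 1.} Let $[t_n,t_n']=2^{-n}[\frac54,\frac74]$, $\ell=\ell_n$ and $\theta_\tau=\ell^{-1}X^1_{t_n+\ell^2\tau}$. Denote by $w$ and $z$ the Brownian motion and the fBm obtained by rescaling the increments of $W^1$ and $B$ after $t_n$. Then, on $[0,T]$,
\[
\mathrm d\theta=\mathrm dw+\epsilon\sin\theta\dd z,\qquad X^2_{t_n,t_n'}=W^2_{t_n,t_n'}+\ell\epsilon\int_0^T\cos\theta\dd z,
\]
where $\epsilon=\ell^{\gamma'+2H-1}$ and $T=2^{-n-1}\ell^{-2}$. As $n\to\infty$, we have $\epsilon\to0$ and $\epsilon\sqrt T\to\infty$.

Choose $\alpha<H$ and $1-\alpha<\eta'<\eta<\frac12$. On any interval of length at most one, \eqref{young} and the bound $[\sin\theta]_{\eta'}\le2[\theta]_\eta^{\eta'/\eta}$ give
\[
[\theta]_\eta\le[w]_\eta+C[z]_\alpha\big(1+[\theta]_\eta^{\eta'/\eta}\big).
\]
All moments of $[\theta]_\eta$ on such intervals are therefore bounded, uniformly in $n$.

\emph{Step 2.} Define the stationary, $\mathcal G_0$-measurable processes
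\[
U_\tau=\int_\tau^\infty e^{-(s-\tau)/2}\dd z_s,\qquad V_\tau=\int_\tau^\infty e^{-2(s-\tau)}U_s\dd z_s .
\]
Their $\alpha$-H\"older norms on unit intervals have all moments. They satisfy $\mathrm dU=\frac12U\dd\tau-\mathrm dz$ and $\mathrm dV=2V\dd\tau-U\dd z$. By It\^o's formula,
\begin{align*}
\mathrm d(U\cos\theta)&=-\cos\theta\dd z-U\sin\theta\dd w-\tfrac\epsilon2U(1-\cos2\theta)\dd z,\\
\mathrm d(V\cos2\theta)&=-U\cos2\theta\dd z-2V\sin2\theta\dd w-2\epsilon V\sin2\theta\sin\theta\dd z .
\end{align*}
Integrate over $[0,T]$. The boundary terms and the It\^o integrals are $O(\sqrt T)$ in $L^1$. The last term of the second line is $O(\epsilon T)$ in $L^1$, by Step 1 and \eqref{young} on unit intervals. Consequently
\[
\int_0^T\cos\theta\dd z=-\frac\epsilon2\int_0^TU\dd z+O\big(\sqrt T+\epsilon^2T\big)\quad\text{in }L^1 .
\]
We have $\int_0^TU\dd z=\frac12\int_0^TU^2\dd\tau-\frac12(U_T^2-U_0^2)$. By the ergodic theorem,
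\[
\frac1{\epsilon T}\int_0^T\cos\theta\dd z\longrightarrow-\frac14\E U_0^2<0
\]
in probability. Since $\ell\epsilon^2T=2^{-n-1}\ell_n^{2\gamma'+4H-3}\to\infty$, we obtain $X^2_{t_n,t_n'}\to-\infty$ in probability. This contradicts the continuity of $X$ at $0$.
\end{proof}

In the second example each shear turns a tiny separation in one coordinate into a much larger separation in the other.

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Choose $c>0$ with $\gamma'=2-2H-c>\max\{\gamma,0\}$. Take $q=(1-c/2)^{-1}$, so that $\ell_{k-1}=\ell_k^{1-c/2}$. Let $(i_k,j_k)$ equal $(1,2)$ for odd $k$ and $(2,1)$ for even $k$. With $e_1,e_2$ the canonical basis, put
\[
f(t,x)=\sum_k\chi_k(t)\,\ell_k^{\gamma'}\cos(x_{i_k}/\ell_k)\,e_{j_k}.
\]
Let $X^n$ be the strong solution for the sum of the first $n$ terms. By Theorem \ref{main}, $(X^n,W,B)$ converges in law to $(X,W,B)$. If $X$ were a function of $(W,B)$, then $X^n$ would converge in probability, as one sees by approximating that function by continuous ones. We show that $\Delta=X^{n+1}-X^n$ does not tend to zero in probability.

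\emph{Step 1.} Let $s_k=2^{-k}$ and $E_k(t)=\chi_k(t)\exp(\ii W^{i_k}_{s_k,t}/\ell_k)$. Fix a complex number $\omega$ of modulus one, and let $g=\operatorname{Re}(\omega E_k)$. Let $\mathcal H_k$ be generated by $W$ and $B|_{[0,s_k]}$. Given $\mathcal H_k$, the variable $\int g\dd B$ is Gaussian. We bound its variance from below.

For deterministic $v$ we have $\E(\int v\dd B)^2=c_H\int|\hat v(\xi)|^2|\xi|^{1-2H}\dd\xi$, while
\[
[v]^2:=\iint_{\R^2}\frac{|v(t)-v(s)|^2}{|t-s|^{2H}}\dd s\dd t=c_H'\int|\hat v(\xi)|^2|\xi|^{2H-1}\dd\xi .
\]
If $v$ is a step function supported in $[0,s_k]$, then $\int g^2=\int(g-v)g$. Apply the Cauchy--Schwarz inequality on the Fourier side and take the infimum over $v$. This gives
\[
\operatorname{Var}\Big(\int g\dd B\,\Big|\,\mathcal H_k\Big)\ge C^{-1}\Big(\int g^2\Big)^2\big/[g]^2 .
\]
Now $[g]\le[E_k]$ and $2\int g^2\ge\int\chi_k^2-|\int E_k^2|$. Moreover,
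\begin{align*}
\E[E_k]^2&\le C+C\int_0^\infty\min\{1,r\ell_k^{-2}\}\,r^{-2H}\dd r\le C\ell_k^{2-4H},\\
\E\Big|\int E_k^2\Big|^2&\le\int_\R e^{-2|r|/\ell_k^2}\dd r=\ell_k^2 .
\end{align*}
By Markov's inequality there is an event in $\sigma(W)$, of probability at least $1-C\ell_k^{c/8}$, on which for all $\omega$
\begin{equation}\label{var}
\operatorname{Var}\Big(\int g\dd B\,\Big|\,\mathcal H_k\Big)\ge C^{-1}4^{-k}\ell_k^{4H-2+c/8}.
\end{equation}

\emph{Step 2.} For $k\le n$ put
\[
\omega_k=\exp\big(\ii X^{n+1,i_k}_{s_k}/\ell_k\big)-\exp\big(\ii X^{n,i_k}_{s_k}/\ell_k\big).
\]
For $k=n+1$ keep only the first term, so that $|\omega_{n+1}|=1$. On $[s_k,s_{k-1}]$ the coordinate $i_k$ of both solutions has the same increments as $W^{i_k}$. Since $i_{k-1}=j_k$, for $2\le k\le n+1$ we get $|\omega_{k-1}|=|e^{\ii\vartheta_k}-1|$, where
\[
\vartheta_k=\ell_{k-1}^{-1}\Big(\Delta^{j_k}_{s_k}+\ell_k^{\gamma'}\int\operatorname{Re}(\omega_kE_k)\dd B\Big).
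\]
The variables $\omega_k$ and $\Delta_{s_k}$ are $\mathcal H_k$-measurable. Put $\eta_k=\ell_k^{c/4}$. If $|\omega_k|\ge\eta_k$ and \eqref{var} holds, then $\vartheta_k$ is conditionally Gaussian with variance at least $C^{-1}4^{-k}\ell_k^{-3c/8}$. This exceeds $1$ for large $k$. A Gaussian variable of variance at least $1$ lies within distance $\eta$ of $2\pi\mathbb Z$ with probability at most $C\eta$. Hence
\[
P\big(|\omega_k|\ge\eta_k,\ |\omega_{k-1}|<\eta_{k-1}\big)\le C\big(\eta_{k-1}+\ell_k^{c/8}\big).
\]
The right side is summable and does not depend on $n$. So there is $k_0$ such that $P(|\omega_{k_0}|\ge\eta_{k_0})\ge\frac12$ for all $n>k_0$. On this event $|\Delta_{s_{k_0}}|\ge\eta_{k_0}\ell_{k_0}$, which completes the proof.
\end{proof}

\section{Equivalence of laws}

Girsanov's theorem cannot be applied for fixed $B$, because $B$ is not absolutely continuous. We apply it to an approximation of $B$ and average over the noise before passing to the limit.

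\begin{proof}[Proof of Theorem \ref{equiv} (i)]
\emph{Step 1.} Let $B^n$ be the linear interpolation of $B$ on the uniform partition with $n$ steps. Let $\Pi_n$ be the orthogonal projection of $L^2([0,1];\R^m)$ onto the finite dimensional space $\mathcal V_n$ of step functions for this partition. Then $\xi=\dot B^n$ is a Gaussian vector in $\mathcal V_n$ with covariance $\cK_n=\Pi_n\cK\Pi_n$. Write $\xi=\cK_n^{1/2}\zeta$, with $\zeta$ standard Gaussian in $\mathcal V_n$.

Let $X^n$ solve \eqref{sde} with $f^{(n)}$ and $B^n$, and let $\mathbf P_n$ be its law. By Proposition \ref{stab}, $\mathbf P_n\to\mathbf P$ weakly. Define $u^n,S_n,y_n,J_n,D_n$ as in Section 2, using $f^{(n)}$ and $\cK_n$. By Girsanov's theorem, the density of $(X^n,\zeta)$ with respect to the product of $\mathbf Q$ and the standard Gaussian law is
\[
\exp\Big(\int_0^1u^n_t\xi_t\cdot\mathrm d\beta_t-\frac12\int_0^1|u_t^n\xi_t|^2\dd t\Big)=\exp\Big(\langle v,\zeta\rangle-\frac12\|L\zeta\|^2\Big).
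\]
Here $L=u^n\cK_n^{1/2}$, and $v\in\mathcal V_n$ is defined by $\langle v,z\rangle=\int_0^1(Lz)_t\cdot\mathrm d\beta_t$ for $z\in\mathcal V_n$. Both depend only on the path. Consequently, given $X^n$, the vector $\zeta$ is Gaussian with covariance $(I+L^*L)^{-1}$, and
\[
\frac{\mathrm d\mathbf P_n}{\mathrm d\mathbf Q}=\det(I+L^*L)^{-1/2}\exp\Big(\frac12\big\langle v,(I+L^*L)^{-1}v\big\rangle\Big).
\]
We have $LL^*=S_n$, $Lv=u^ny_n$ and $(I+L^*L)^{-1}=I-L^*(I+S_n)^{-1}L$. It\^o's formula gives $\|v\|^2=2J_n+\tr S_n$. The trace turns the determinant into $\det_2$, and we obtain $\mathrm d\mathbf P_n/\mathrm d\mathbf Q=D_n$.

\emph{Step 2.} We bound the entropy. Since $I-(I+L^*L)^{-1}\le L^*L$, the formula for the conditional covariance yields
\begin{align*}
\E\big\|\E[\xi|X^n]\big\|_{L^2}^2&=\tr\cK_n-\E\tr\big(\cK_n^{1/2}(I+L^*L)^{-1}\cK_n^{1/2}\big)\\
&\le\E\|u^n\cK_n\|_{HS}^2\le C\|\cK\|_{HS}^2 .
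\end{align*}
The last quantity is finite because $H>\frac34$. Put $\hat\xi_t=\E[\xi_t|X^n_s,\,s\le t]$. Averaging the Girsanov exponential over $\zeta$ and using Bayes' formula shows that $D_n$ is the stochastic exponential of $\int u^n\hat\xi\cdot\mathrm d\beta$. Along $X^n$ we have $\mathrm d\beta=\mathrm dW+u^n\xi\dd t$. Therefore, by Jensen's inequality,
\[
\E_{\mathbf Q}[D_n\log D_n]=\frac12\,\E\int_0^1|u_t^n\hat\xi_t|^2\dd t\le C\,\E\big\|\E[\xi|X^n]\big\|^2_{L^2}\le C\|\cK\|^2_{HS}.
\]
In particular the densities $D_n$ are uniformly integrable.

\emph{Step 3.} Under $\mathbf Q$, $X_t$ has a density for $t>0$. Hence $u^n\to u$ boundedly, $\mathrm dt\otimes\mathbf Q$-almost everywhere. The kernels of $\cK_n$ converge to $k$ in $L^2([0,1]^2)$. It follows that $S_n\to S$ in Hilbert--Schmidt norm almost surely. By the It\^o isometry, $u^ny_n\to uy$ in $L^2(\mathrm dt\otimes\mathbf Q)$ and $J_n\to J$ in $L^2(\mathbf Q)$. As $S_n\ge0$, we conclude that $D_n\to D$ in probability, and by Step 2 also in $L^1(\mathbf Q)$. Thus $\mathbf P=D\,\mathbf Q$. Since $D>0$, the two measures are equivalent.
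\end{proof}

For $H\le\frac34$ we construct bounded predictable strategies with unbounded gains.

\begin{proof}[Proof of Theorem \ref{equiv} (ii)]
The left Riemann sums defining $\beta$ converge in probability under both $\mathbf P$ and $\mathbf Q$. We can therefore regard $\beta$ as one adapted functional of the path. Along the solution, $\beta=W+\int u\dd B$. Choose a row of $u_0$ that is not zero, and keep only the corresponding components of $\beta$, $W$ and $u$. Then $\int_0^1|u_t|^2\dd t>0$ almost surely. Choose $\alpha<H$ and $\mu<\frac\gamma2$ such that $\alpha+\mu>1$ and $3\alpha-2>2H-\frac32$. The paths of $u$ are $\mu$-H\"older.

\emph{Step 1.} Let $h=1/n$, let $\Delta_k$ denote the increment over $[kh,(k+1)h]$, and put $u_k=u_{kh}$ and $\xi_k=h^{-H}\Delta_kB$. Each component of $(\xi_k)$ is stationary, with correlations $\varrho_j>0$ satisfying $\varrho_j\sim H(2H-1)j^{2H-2}$. For an integer $N$ let $\Sigma_N^2=\sum_{j=1}^N\varrho_j^2$ and $c_j=\varrho_j/\Sigma_N$. Define
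\[
v_k=\sin\Big(h^{-1/2}\sum_{j=1}^Nc_j\Delta_{k-j}\beta\Big),\qquad G_{n,N}=\sum_{k=N}^{n-1}v_k\Delta_k\beta .
\]
Put $y_k=h^{-1/2}\sum_jc_j\Delta_{k-j}W$ and $z_k=\sum_jc_j\xi_{k-j}$. By \eqref{young}, for $0\le j\le N$,
\[
\Delta_{k-j}\beta=\Delta_{k-j}W+u_k\cdot\Delta_{k-j}B+O(h^{\alpha+\mu}),
\]
with a random constant depending on $N$. Since $\alpha+\mu-\frac12>\frac12>2\alpha-1$, Taylor's formula gives
\[
v_k=\sin y_k+h^{H-1/2}(u_k\cdot z_k)\cos y_k+O(h^{2\alpha-1}).
\]
Therefore, for fixed $N$,
\begin{align}\label{gain}
G_{n,N}={}&\sum_kv_k\Delta_kW+\sum_k\sin(y_k)\,u_k\cdot\Delta_kB\notag\\
&+h^{2H-3/2}\Big(h\sum_k\cos(y_k)(u_k\cdot z_k)(u_k\cdot\xi_k)+o(1)\Big).
\end{align}

\emph{Step 2.} The first sum in \eqref{gain} has $L^2$ norm at most $1$. The second is a Riemann sum of $u$ against $Y_t=\int_0^t\mathbf 1_{\{s\ge Nh\}}\sin(y_{\lfloor ns\rfloor})\dd B_s$. Given $W$, the process $Y$ is centered Gaussian and its increments have variance at most $C|t-s|^{2H}$, because the kernel of $\cK$ is positive. By Kolmogorov's criterion and \eqref{young}, the second sum is bounded in probability, uniformly in $n$ and $N$.

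The matrices $\cos(y_k)z_k\xi_k^*$ form a stationary ergodic sequence whose law does not depend on $n$. Their mean is $e^{-1/2}\Sigma_NI$. Approximate the continuous process $u$ by step functions and apply the ergodic theorem. This shows that the bracket in \eqref{gain} converges in probability to
\[
e^{-1/2}\,\Sigma_N\int_0^1|u_t|^2\dd t>0 .
\]
If $H<\frac34$, then $h^{2H-3/2}\to\infty$, and we take $N=1$. If $H=\frac34$, then $\Sigma_N\to\infty$, and we let $N$ tend to infinity slowly enough with $n$. In both cases $G_{n,N}\to\infty$ in $\mathbf P$-probability.

\emph{Step 3.} If $X$ were a semimartingale in its own filtration, then so would be $\beta$. Its integrals of simple predictable processes bounded by $1$ would then be bounded in probability, contrary to Step 2. Under $\mathbf Q$ the variables $G_{n,N}$ are bounded in $L^2$. Hence there are events with $\mathbf P$-probability tending to one and $\mathbf Q$-probability tending to zero, so the two laws are singular.
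\end{proof}

\end{document}
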